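\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\dv{\operatorname{div}}
\newcommand\cN{\mathcal{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\Op{\operatorname{Op}}

\begin{document}
\title{Instability of constant states and generic growth of Sobolev norms for the Euler-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider irrotational solutions of the compressible Euler-Korteweg equations in $\R^d$, $d\ge3$, near a constant state with zero or positive sound speed. We prove that this state is nonlinearly unstable whenever the capillarity satisfies $(\rho\kappa)'(\rho^*)\neq0$, in particular for constant capillarity. Data which are arbitrarily small with any prescribed number of derivatives can become arbitrarily large in $H^\sigma$, $\sigma>\frac d2+2$, in polynomial time. Consequently a generic smooth irrotational solution either blows up in finite time or grows polynomially along a sequence of times. The main mechanism is a small capillary wave which traps a second wave and accelerates it to arbitrarily high frequency.
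\end{abstract}

\section{Introduction}
The motion of an inviscid capillary fluid is described by the Euler-Korteweg system
\begin{equation}\label{EK}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\rho\nabla\big(\kappa(\rho)\Delta\rho+\frac12\kappa'(\rho)|\nabla\rho|^2\big).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho(t,x)>0$ and the velocity $u(t,x)\in\R^d$, where $x\in\R^d$ and $d\ge3$. The pressure $P$ and the capillarity $\kappa>0$ are smooth on $(0,\infty)$, and $P$ need not be monotone. We prescribe irrotational data
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,\nabla\psi_0)
\end{equation}
which approach a constant state $(\rho^*,0)$, $\rho^*>0$, at infinity.

Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved local well-posedness in $H^{\sigma+1}\times H^\sigma$ for $\sigma>\frac d2+1$. For $P'(\rho^*)>0$, lower bounds for the lifespan were obtained by B\'ethuel, Danchin and Smets \cite{BDS} for quantum fluids, where $\rho\kappa$ is constant, and by Benzoni-Gavage and Chiron \cite{BC} and Audiard \cite{Au} for general $\kappa$. Recently Kurabe, Takada and Yoshizawa \cite{KTY} reached the time $\varepsilon^{-2}$ for irrotational data of size $\varepsilon$ in a Sobolev space.

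The global results for general $\kappa$ require spatial decay. When $P'(\rho^*)>0$, Audiard and Haspot \cite{AH} proved global existence and scattering for irrotational data which are small in a high Sobolev norm and in a norm measuring localization. Their work builds on that of Gustafson, Nakanishi and Tsai \cite{GNT1,GNT2} on the Gross-Pitaevskii equation. For zero sound speed, $P'(\rho^*)=0$, Song \cite{So} constructed global solutions in $\R^3$ from localized final data, and raised the Cauchy problem with general $L^2$ data.

There are good reasons to expect that localization is only a technical assumption. For the Gross-Pitaevskii equation it is not needed when $d\ge4$ \cite{GNT1}, and angular regularity replaces it when $d=3$ \cite{GHN}; see also \cite{BBC} for semilinear quadratic equations in $\R^3$. Ifrim and Tataru \cite{IT} proved that small non-localized data give global bounded solutions of cubic quasi-linear Schr\"odinger equations. Growth of Sobolev norms, on the other hand, is known for related equations on tori, where there is no dispersive decay \cite{CKSTT,GS}; see also \cite{CGIS,MM} for quasi-linear models.

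We show that this expectation is false for \eqref{EK}. Without localization, small solutions do not stay bounded, however smooth the data and however large the dimension.

\subsection{Main results and strategy}
Our only assumption is
\begin{equation}\label{hyp}
P'(\rho^*)\ge0,\qquad \kappa(\rho^*)+\rho^*\kappa'(\rho^*)\neq0 .
\end{equation}
The first condition says that the constant state is linearly stable. The second holds for constant capillarity, and for every power law except the quantum one. We call
\begin{equation}\label{spin}
d=3,\qquad P'(\rho^*)=0,\qquad P''(\rho^*)\ne0
\end{equation}
the \emph{spinodal case}. For $\sigma>\frac d2+2$ we set
$$\alpha_*=\tfrac1{40}\quad\text{in the spinodal case},\qquad \alpha_*=\sigma-\tfrac d2-2\quad\text{in all other cases}.$$
The lifespan of a classical solution is denoted by $T^*$.

\begin{thm}\label{thm1}
Let $d\ge3$ and assume \eqref{hyp}. Let $\sigma>\frac d2+2$ and $0<\alpha<\alpha_*$, and let $s\ge\sigma+1$ be arbitrarily large. There is $\delta>0$ with the following property. For every sufficiently large $T$ there are data $(\rho_0-\rho^*,\psi_0)\in C_c^\infty(\R^d)$ with
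$$\|(\rho_0-\rho^*,\psi_0)\|_{H^s}\le T^{-\delta}$$
such that the smooth solution of \eqref{EK}-\eqref{data} satisfies
$$\|(\nabla\rho,u)(t)\|_{H^\sigma}>T^{\alpha}\qquad\text{for some } t\le T,\ t<T^*.$$
\end{thm}

This behavior is typical. For $\sigma+1\le s\le\infty$, let $\mathcal D^s$ be the set of data with $(\rho_0-\rho^*,\psi_0)\in H^s$ and $\inf\rho_0>0$. It is a Baire space for the $H^s$ topology.

\begin{thm}\label{thm2}
Let $d\ge3$ and assume \eqref{hyp}. Let $\sigma>\frac d2+2$ and $\sigma+1\le s\le\infty$. For all data in a dense $G_\delta$ subset of $\mathcal D^s$,
$$\limsup_{t\uparrow T^*}\ (1+t)^{-\alpha}\|(\nabla\rho,u)(t)\|_{H^\sigma}=\infty\qquad\text{for every }\alpha<\alpha_* .$$
\end{thm}

\begin{rem}
The norm $\|(\nabla\rho,u)\|_{H^\sigma}$ stays bounded along the flow linearized at $(\rho^*,0)$. Hence the data whose solutions are global and scatter in this norm form a meager set, in every neighborhood of the constant state. In particular, the smallness of a localization norm cannot be removed from the global bounds of \cite{AH}.
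\end{rem}

\begin{rem}
The condition on $\kappa$ cannot be dropped. If $\kappa=1/\rho$ and $P$ is constant, then $\sqrt\rho\,e^{i\psi/2}$ solves the free Schr\"odinger equation, and small solutions stay small. We do not decide whether the blow-up in Theorem \ref{thm2} occurs in finite or in infinite time, and we do not treat $\sigma\le\frac d2+2$.
\end{rem}

We now describe the proof, with $\rho^*=\kappa(\rho^*)=1$. Short waves follow the rays of the Hamiltonian $a(\rho)|\xi|^2$, where $a=\sqrt{\rho\kappa}$. By \eqref{hyp}, a density wave modulates $a$ at first order. We construct a wave of frequency one, the \emph{driver}, whose focus moves along the $x_1$ axis with speed $2N(t)$, where $N(t)=t^\theta$. This is the speed of a wave packet of frequency $N(t)$.

An amplitude of order $1/t$ at the focus is enough to raise the frequency of such a packet at the required rate. The squared Sobolev norms of the driver are then of order $\int_{t_0}^\infty t^{-2}N(t)\,dt$, which is small if $\theta<1$ and $t_0$ is large. The packet, however, feels a potential well of depth $N^2/t$, which is large if $\theta>\frac12$. So it stays locked to the focus. This is the principle of phase stability of particle accelerators, due to Veksler \cite{Ve} and McMillan \cite{Mc}.

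The main difficulty is that the acceleration must last until $T=t_0^{1/\nu}$ with $\nu$ arbitrarily small. During this time the used part of the driver evolves nonlinearly. We have no $L^1_tL^\infty_x$ bound for it, so the usual energy estimates give nothing. We show instead that the linearized flow is bounded at the $L^2$ level, although it is unbounded in higher norms. For low frequencies this follows from a trilinear estimate of Loomis-Whitney type, in the spirit of \cite{BCW,BH}. For high frequencies it follows from the almost conservation of the wave action.

In the spinodal case the low frequency estimate is not available, and we show that low frequencies are themselves unstable by a version of Levine's concavity method \cite{Le}. The passage from instability to generic growth is a Baire argument, as in Hani \cite{Ha}.

Section 2 contains the linearization and the main proposition. The trilinear estimate is proved in Section 3, the main proposition in Section 4, and the two theorems in Section 5.

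\section{Preliminaries}
We write $x=(x_1,x')$ and $D=-i\nabla$. The operators $\nabla'$, $\Delta'$, $\dv'$ act in $x'$. Implicit constants may depend on $d,P,\kappa$ and on fixed exponents and indices, but never on the large parameter $T$. A quantity is \emph{negligible} if it is $O(T^{-B})$ for every $B$.

\subsection{Linearization}
By scaling we assume $\rho^*=\kappa(1)=1$. Set
$$c^2=P'(1),\qquad g(\rho)=\int_1^\rho\frac{P'(\rho')}{\rho'}\,d\rho',\qquad a(\rho)=\sqrt{\rho\kappa(\rho)},$$
so that $a'(1)\ne0$. With $r=\rho-1$ and $u=\nabla\psi$, system \eqref{EK} becomes
\begin{equation}\label{pot}
\left\{\begin{array}{l}
\partial_tr=-\dv(\rho\nabla\psi),\\[1mm]
\partial_t\psi=-\frac12|\nabla\psi|^2-g(\rho)+\kappa(\rho)\Delta r+\frac12\kappa'(\rho)|\nabla r|^2 .
\end{array}\right.
\end{equation}
We write it as $\partial_tZ=LZ+\cN(Z)$, where $Z=(r,\psi)$ and $LZ=(-\Delta\psi,(\Delta-c^2)r)$. The nonlinearity depends only on $r$ and $\nabla\psi$. Its quadratic part is
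\begin{equation}\label{quad}
\cN_2(Z)=\Big(-\dv(r\nabla\psi),\ -\tfrac12|\nabla\psi|^2-\tfrac12g''(1)r^2+\kappa'(1)\big(r\Delta r+\tfrac12|\nabla r|^2\big)\Big).
\end{equation}
As in \cite{GNT1}, let $U=|D|(c^2+|D|^2)^{-1/2}$ and $H=|D|(c^2+|D|^2)^{1/2}$. In the variable $z=r+iU\psi$, the operator $L$ becomes $-iH$. We put
$$|Z|_k=\|z\|_{H^k},\qquad\text{so that}\qquad \|r\|_{H^k}+\|\nabla\psi\|_{H^{k-1}}\lesssim|Z|_k\lesssim\|Z\|_{H^k}.$$

Let $Z$ be a smooth function with $\inf\rho>0$, not necessarily a solution. The linearized equation
\begin{equation}\label{lin}
\partial_tY=LY+\cN'(Z)Y,\qquad Y=(\varrho,\phi),
\end{equation}
reads
$$\partial_t\varrho=-\dv(\varrho u+\rho\nabla\phi),\qquad \partial_t\phi=-u\cdot\nabla\phi+\dv(\kappa\nabla\varrho)-b_0\varrho,$$
where $b_0=g'-\kappa'\Delta\rho-\frac12\kappa''|\nabla\rho|^2$. Set
\begin{equation}\label{gauge}
\lambda=(\kappa/\rho)^{1/4},\qquad w=\lambda\varrho+i\lambda^{-1}\phi .
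\end{equation}
Since $\rho\lambda^2=\kappa\lambda^{-2}=a$, a direct computation turns \eqref{lin} into
\begin{equation}\label{sch}
i\partial_tw=\cH w+\beta\bar w,\qquad \cH=D\cdot aD+\tfrac12(u\cdot D+D\cdot u)+b .
\end{equation}
Here, with $b_1=-\lambda\dv(\rho\nabla\lambda)$ and $b_2=\lambda^{-2}b_0-\lambda^{-1}\dv(\kappa\nabla\lambda^{-1})$,
$$b=\frac{b_1+b_2}2,\qquad \beta=\frac{b_2-b_1}2+i\Big((\partial_t+u\cdot\nabla)\log\lambda-\frac12\dv u\Big).$$
At the constant state $b=\beta=c^2/2$. The operator $\cH(t)$ is self-adjoint with domain $H^2$, so \eqref{lin} is well posed in $L^2$.

We also need the remainder $Q(Y)=\cN(Z+Y)-\cN(Z)-\cN'(Z)Y$. Suppose that $\rho$ and $\rho+\varrho$ lie in a fixed compact subset of $(0,\infty)$ and that $\|r\|_{W^{2,\infty}}\lesssim1$. Then
$$|Q(Y)|\lesssim|\varrho|\big(|\varrho|+|\nabla Y|+|\nabla^2Y|\big)+|\nabla Y|^2 .$$
We use $\|\nabla Y\|_{L^4}^2\lesssim\|\nabla Y\|_{H^{-1}}\|\nabla Y\|_{H^{d/2+1}}$ and, since $d\ge3$, $\|\varrho\|_{L^\infty}\lesssim\|\nabla\varrho\|_{H^{d/2}}$. This gives, for every $\sigma_0>\frac d2+1$,
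\begin{equation}\label{Q}
\|Q(Y)\|_{L^2}\lesssim|Y|_0\,\|\nabla Y\|_{H^{\sigma_0}} .
\end{equation}

\subsection{Function spaces and the main proposition}
For a function $Z$ on a time interval $I$, let $f=\mathbf 1_Ie^{itH}z$ and
$$\|Z\|_{X^k}^2=\|z\|^2_{X^k}=\sup_{t_1<\dots<t_n}\sum_j\|f(t_{j+1})-f(t_j)\|_{H^k}^2 .$$
This is the adapted $V^2$ norm, and it dominates $\sup_t|Z|_k$. Let $\Pi_{<\Lambda}$ smoothly restrict the time frequency of $f$ to $[-\Lambda,\Lambda]$, and let $\Pi_{\ge\Lambda}=1-\Pi_{<\Lambda}$. The following facts are standard. See \cite[Section 2]{HHK}, and \cite{GNT1} for the Strichartz estimates of $e^{-itH}$.

\begin{lem}\label{V2}
The operators $\Pi_{<\Lambda}$ are uniformly bounded on $X^0$, and
\begin{gather*}
\|\Pi_{\ge\Lambda}z\|_{L^2_{t,x}}\lesssim\Lambda^{-1/2}\|z\|_{X^0},\qquad \|z\|_{L^q_tL^p_x}\lesssim\|z\|_{X^0}\quad\Big(\frac2q+\frac dp=\frac d2,\ q>2\Big),\\
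\Big\|\int_{\inf I}^te^{-i(t-t')H}F(t')\,dt'\Big\|_{X^0}\lesssim\sup_{\|v\|_{X^0}\le1}\Big|\int_I\int F\bar v\,dx\,dt\Big| .
\end{gather*}
\end{lem}

The core of the paper is the following statement. It provides the driver $Z_b$ and the accelerated packet $Y_a$.

\begin{prop}\label{main}
Assume \eqref{hyp} and exclude the spinodal case. Fix $\theta\in(\frac34,1)$, $\nu\in(0,1)$ and $A>0$. For $T$ large set $t_0=T^\nu$ and $\varepsilon=t_0^{(\theta-1)/2}$. There are $Z_b,Y_a\in C^\infty([t_0,T];H^\infty)$ such that, for every $k\ge0$:

\smallskip\noindent
{\rm(i)} $\|Z_b(t_0)\|_{H^k}+\|Z_b\|_{X^k}\lesssim\varepsilon$ and $\|\partial_tZ_b-LZ_b-\cN(Z_b)\|_{L^1_tL^2_x}\lesssim T^{-A}$.

\smallskip\noindent
{\rm(ii)} The propagator $S(t,t')$ of \eqref{lin} with $Z=Z_b$ satisfies
$$|S(t,t')f|_0\lesssim\|f\|_{L^2},\qquad t_0\le t'\le t\le T.$$

\noindent
{\rm(iii)} $\|Y_a(t_0)\|_{H^k}\lesssim t_0^k$, $\|Y_a\|_{L^\infty_tL^2_x}\lesssim1$, and
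$$\|\partial_tY_a-LY_a-\cN'(Z_b)Y_a\|_{L^1_tL^2_x}\lesssim t_0^{-1/2},\qquad \big|\mathbf 1_{|D|\ge T^\theta/2}Y_a(T)\big|_0\ge\tfrac12 .$$
\end{prop}

\section{Estimates for the quadratic interactions}
The goal of this section is the following estimate. It loses derivatives, but only a logarithm of the time.

\begin{prop}\label{bil}
Exclude the spinodal case. There is an integer $m=m(d)$ such that the following holds for every $k\in\mathbb Z$ and every interval $I$ of length at most $T$, $T\ge2$. If $|r|\le\frac12$ and $\|Z\|_{X^{|k|+m}}\le1$, then
$$\Big\|\int_{\inf I}^te^{(t-t')L}\cN'(Z)Y\,dt'\Big\|_{X^k}\lesssim(\log T)^5\|Z\|_{X^{|k|+m}}\|Y\|_{X^{k+m}} .$$
\end{prop}

The difficult case is $d=3$. Given dyadic numbers $K_0,K_1,K_2$, we set
$$K=\max K_j,\quad \mu=\min K_j,\quad \vartheta=\frac K{\sqrt{c^2+K^2}},\quad \Lambda=\epsilon_0\mu K\vartheta,$$
where $\epsilon_0$ is a small constant. Let $\Omega(\xi,\eta)=H(\xi+\eta)-H(\xi)-H(\eta)$.

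\begin{lem}\label{LW}
Let $f_j\ge0$ be supported in $\{\xi\in\R^3:|\xi|\sim K_j\}$. For $|\omega|\le3\Lambda$,
$$\iint\delta\big(\Omega(\xi,\eta)-\omega\big)f_0(\xi+\eta)f_1(\xi)f_2(\eta)\,d\xi\,d\eta\lesssim(K\vartheta)^{-1/2}\prod_j\|f_j\|_{L^2}.$$
\end{lem}

\begin{proof}
By symmetry assume $K_2\le K_1$. Write $H(\xi)=h(|\xi|)$, so that
$$h'(r)\sim\sqrt{c^2+r^2},\qquad h''(r)\sim r/\sqrt{c^2+r^2}.$$
Consider a triple $\xi_0=\xi_1+\xi_2$ in the support of the integral. Put $r_j=|\xi_j|$, $h_j=h(r_j)$ and $v_j=\nabla H(\xi_j)$. Since $h_0=h_1+h_2+\omega$ and $|\omega|\ll h(K)$, we have $r_0\sim r_1\sim K$ and $r_2\sim\mu$.

\emph{Step 1: the angle.} We have
$$h(r_1+r_2)-h_1-h_2=\int_0^{r_1}\!\!\int_0^{r_2}h''(x+y)\,dy\,dx\sim\mu K\vartheta .$$
As $h'(K)\sim K/\vartheta$, this gives $r_1+r_2-r_0\sim\mu\vartheta^2$. Also $r_0\ge\max(r_1,r_2)-O(\epsilon_0\mu)$, so $r_0-|r_1-r_2|\gtrsim\mu$. By the law of cosines, the angle $\varphi$ between $\xi_1$ and $\xi_2$ satisfies $1-\cos\varphi\sim\vartheta^2$ and $1+\cos\varphi\sim1$. Hence $\varphi\sim\vartheta$ and $|\xi_1\wedge\xi_2|\sim\mu K\vartheta$.

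\emph{Step 2: transversality.} Write $v_j=\xi_j/m_j$. Then $m_j=\mathsf m(h_j)$, where $\mathsf m(h)=h/\sqrt{c^4+4h^2}$, and
$$(v_0-v_1)\wedge(v_1-v_2)=-\frac{m_1+m_2-m_0}{m_0m_1m_2}\,\xi_1\wedge\xi_2 .$$
We have $m_0\sim m_1\sim\vartheta$ and $m_2\gtrsim\mu\vartheta/K$. Moreover
$$m_1+m_2-\mathsf m(h_1+h_2)\ge m_2\Big(1-\sqrt{\frac{c^4+4h_2^2}{c^4+4(h_1+h_2)^2}}\Big)\gtrsim m_2\vartheta^2,$$
while $|m_0-\mathsf m(h_1+h_2)|\lesssim|\omega|\vartheta^2K^{-2}\lesssim\epsilon_0m_2\vartheta^2$. Therefore
$$|(v_0-v_1)\wedge(v_1-v_2)|\gtrsim\mu K\vartheta .$$

Choose coordinates in which $\xi_1$ points along $e_1$ and the triple lies in the plane $(e_1,e_2)$. For $v\in\R^3$ let $\tilde v=(v^1/\vartheta,v^2)$. The angles of $\xi_0$ and $\xi_2$ with $e_1$ are $O(\mu\vartheta/K)$ and $O(\vartheta)$, and $h''\lesssim\vartheta$ on $[0,CK]$. Hence $|\tilde v_0-\tilde v_1|\lesssim\mu$ and $|\tilde v_1-\tilde v_2|\lesssim K$. It follows that
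\begin{equation}\label{matrix}
\Big(\frac{\tilde v_0-\tilde v_1}\mu,\ \frac{\tilde v_1-\tilde v_2}K\Big)\quad\text{is a bounded matrix with bounded inverse.}
\end{equation}
Near $\xi_j$ we have $|\nabla^2H|\lesssim K/(\vartheta K_j)$ and $|\nabla\partial_1H|\lesssim K/K_j$. So the matrix changes by $O(\epsilon_1)$ when the $\xi_j$ move independently by $O(\epsilon_1\mu\vartheta)$.

\emph{Step 3: the local estimate.} Fix $\epsilon_1$ small, and suppose that $f_j$ is supported in a cube $\mathcal Q_j\ni\xi_j$ of side $\epsilon_1\mu\vartheta$. Apply Cauchy-Schwarz in $\eta$, expand the square and use
$$2f_0(\xi+\eta)f_1(\xi)f_0(\xi'+\eta)f_1(\xi')\le f_1(\xi)^2f_0(\xi'+\eta)^2+f_1(\xi')^2f_0(\xi+\eta)^2 .$$
The square of the integral is then at most $\prod\|f_j\|_{L^2}^2$ times
$$\sup_{\xi\in\mathcal Q_1,\,\zeta\in\mathcal Q_0}\int_{\mathcal Q_2}\delta\big(\Omega(\xi,\eta)-\Omega(\zeta-\eta,\eta)\big)\,\delta\big(\Omega(\zeta-\eta,\eta)-\omega\big)\,d\eta .$$
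The $\eta$-gradients of the two arguments are
$$\nabla H(\xi+\eta)-\nabla H(\zeta-\eta)\qquad\text{and}\qquad\nabla H(\zeta-\eta)-\nabla H(\eta).$$
By \eqref{matrix} and its stability, for fixed $\eta^3$ these arguments define an injective map of $(\eta^1,\eta^2)$ with Jacobian $\sim\mu K\vartheta$. Since $\eta^3$ ranges over an interval of length $\lesssim\mu\vartheta$, the supremum is $O(K^{-1})$.

\emph{Step 4: summation.} Decompose each $f_j$ into such cubes. In an interacting triple, two cubes determine the third up to $O(1)$ choices. A given $\mathcal Q_0$ belongs to $O(\vartheta^{-1})$ triples, because $\xi_2$ has length $\sim\mu$ and makes an angle $O(\vartheta)$ with $\xi_0$. By Cauchy-Schwarz, the sum over the triples costs a factor $\vartheta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
Let $d=3$. Let $z_j$ be supported in $t\in I$, with spatial frequencies $\sim K_j$, and let $z_j^\pm$ stand for $z_j$ or $\bar z_j$. We claim that
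\begin{equation}\label{tri}
\Big|\iint z_0^\pm z_1^\pm z_2^\pm\,dx\,dt\Big|\lesssim\min\Big\{T\mu^{3/2},\ \frac{\log^3(2+T\Lambda)}{(K\vartheta)^{1/2}}\Big\}\prod_j\|z_j\|_{X^0}.
\end{equation}
The first bound is Bernstein's inequality. For the second, split each factor with $\Pi_{<\Lambda}$ and $\Pi_{\ge\Lambda}$. If one factor carries $\Pi_{\ge\Lambda}$, put it in $L^2_{t,x}$ and the others in $L^4_tL^3_x$. Bernstein's inequality on the factor of lowest frequency costs $\mu^{1/2}$, and $\mu^{1/2}\Lambda^{-1/2}\sim(K\vartheta)^{-1/2}$.

For the remaining term write
$$\Pi_{<\Lambda}z_j=\int_{|\omega|\le\Lambda}e^{it\omega}e^{-itH}f_{j,\omega}\,d\omega .$$
We have $\|f_{j,\omega}\|_{L^2}\lesssim T\|z_j\|_{X^0}$. Using this for $|\omega|\le1/T$ and Lemma \ref{V2} on the other dyadic ranges, we get $\int\|f_{j,\omega}\|_{L^2}\,d\omega\lesssim\log(2+T\Lambda)\|z_j\|_{X^0}$. If the three signs agree, the term vanishes because $\Lambda\ll h(K)$. Otherwise Lemma \ref{LW} applies, after relabeling. This proves \eqref{tri}.

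In the variable $z$, \eqref{quad} is a sum of terms $M_0(D)\big(M_1(D)z^\pm\cdot M_2(D)z^\pm\big)$. On a dyadic triple, the product of the suprema of the three symbols is $O(K\langle K\rangle^3)$. Indeed, if $c>0$ the output carries $\dv$ or $U$. If $c=0$, then $g''(1)=0$ and every term contains two derivatives. The factor $K$ compensates $(K\vartheta)^{-1/2}\lesssim K^{-1}\langle K\rangle^{1/2}$.

Now use the duality in Lemma \ref{V2}. Let $K_0,K_1,K_2$ be the frequencies of the output, of $Z$ and of $Y$. Then $\langle K_0\rangle^k\lesssim\langle K_1\rangle^{|k|}\langle K_2\rangle^k$, so the norms on the right-hand side provide a factor $\langle K\rangle^{-m}$. We sum the first bound of \eqref{tri} over $\mu\le1/T$ and the second over $\mu>1/T$. The two largest frequencies are comparable, so the summation costs $(\log T)^2$. This settles $\cN_2$ when $d=3$.

If $d\ge4$, group all frequencies $\le1$ in a single block. Lemma \ref{V2} and Bernstein's inequality control each block in $L^3_{t,x}$, and H\"older's inequality replaces \eqref{tri}.

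Finally, $(\cN-\cN_2)'(Z)Y=(0,\sum_{|\gamma|\le2}c_\gamma\partial^\gamma\varrho)$, with coefficients at least quadratic in $r,\nabla r,\nabla^2r$. Thus $\|c_\gamma\|_{L^2_tH^j}\lesssim\|r\|_{L^4_tW^{j+2,4}}^2$ when $r$ is bounded in $W^{j+2,\infty}$. For every $d\ge3$, Lemma \ref{V2} and Bernstein's inequality control the blocks in $L^4_{t,x}$. We put $\varrho$ and the dual function in this space and sum as before.
\end{proof}

\section{Proof of Proposition \ref{main}}
Let $N(t)=t^\theta$ and $\Gamma(t)=\frac2{1+\theta}t^{1+\theta}$, so that $\Gamma'=2N$. The packet will follow the curve $x=\Gamma(t)e_1$. For $x_1>0$ we use the coordinates
$$y=\Gamma^{-1}(x_1),\qquad \tau=t-y,\qquad\text{in which}\qquad \partial_t=\partial_\tau,\quad \partial_1=\frac{\partial_y-\partial_\tau}{2y^\theta}.$$

\subsection{Construction of the driver}
\emph{Step 1: the profile.} Choose real radial functions $f_1,f_2\in C_c^\infty(\R^{d-1}\setminus\{0\})$ such that
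$$\int f_1=0,\quad a'(1)\!\int|\xi|^2f_1<0,\quad a'(1)\!\int H^2f_1<0,\quad a'(1)\!\int Hf_2=2\theta .$$
This is possible because $a'(1)\neq0$: take for $f_1$ a difference of two bumps of equal mass on disjoint annuli. Let
$$R(\tau,x')=\int\cos(x'\cdot\xi)\big(f_1\cos\tau H+f_2\sin\tau H\big)\,d\xi,\qquad Z^0=\big(R,-(\Delta')^{-1}\partial_\tau R\big).$$
Then $\partial_\tau Z^0=L'Z^0$, where $L'$ is the operator $L$ on $\R^{d-1}$. Every derivative of $Z^0$ is bounded in $L^2_{x'}$, and is $O(\langle\tau\rangle^{-1})$ in $L^\infty_{x'}$ by stationary phase. By Taylor's formula,
\begin{equation}\label{well}
V(q):=a'(1)R(-q_1,q')+2\theta q_1\sim|q|^2\qquad\text{near }q=0 .
\end{equation}

\emph{Step 2: a solution to infinite order for $|\tau|\le y$.} Let $\chi(y)$ be supported in $[t_0/2,3T]$ and equal to $1$ on $[3t_0/4,2T]$, with all $(y\partial_y)^j\chi$ bounded. For functions of $(\tau,y,x')$ set
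$$[f]_k=\sum_{i+j\le k}\|\partial_\tau^i(y\partial_y)^jf\|_{H^k_{x'}} .$$
We write $f\in\cO(p)$ if $[f]_k\lesssim y^{-p}$ on $\{|\tau|\le y\}$ for every $k$. System \eqref{pot} can be written as
\begin{equation}\label{tr}
\partial_\tau Z-L'Z=\big(\partial_\tau F_1+\dv'F_2+y^{-1}F_3,\ F_4\big),
\end{equation}
where
$$F_1=\frac{\rho\,\partial_1\psi}{2y^\theta},\qquad F_2=-r\nabla'\psi,\qquad F_3=-\frac{y\partial_y(\rho\,\partial_1\psi)}{2y^\theta},$$
and $F_4$ is $\partial_1^2r$ plus the second component of $\cN(Z)$. Thus $F=F(Z)$ is a smooth function of $Z$ and its derivatives in $\partial_\tau,y\partial_y,\nabla'$. It vanishes at $Z=0$, and its linear part carries a factor $y^{-2\theta}$.

For given $F$, let $\mathcal SF$ solve \eqref{tr} with $(r-F_1,\psi)=0$ at $\tau=0$. The pair $(r-F_1,\psi)$ has the source $(\dv'F_2+y^{-1}F_3,\ F_4+(\Delta'-c^2)F_1)$. The only entry of $e^{\tau L'}$ which may be unbounded is $-U^{-1}\sin\tau H$. It acts on the first component, and it is $O(\min\{\langle\xi\rangle/|\xi|,|\tau|\langle\xi\rangle^2\})$. Computing $\tau$-derivatives from the equation, we find for every $k$ some $k'$ such that
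\begin{equation}\label{S}
\sup_{|\tau|\le y}[\mathcal SF]_k\lesssim\sup_{|\tau|\le y}[F]_{k'}+\int_{-y}^y[F]_{k'}\,d\tau .
\end{equation}

Define $Z_{-1}=0$ and $Z_{n+1}=y^{-1}\chi Z^0+\mathcal SF(Z_n)$. With $\gamma=2\theta-1\in(\frac12,1)$, we claim that
$$Z_n-Z_{n-1}\in\cO(1+n\gamma).$$
This is clear for $n=0$. Suppose it holds up to $n$. Then $Z_n$, $Z_{n-1}$ and their derivatives are pointwise $O(y^{-1}\langle\tau\rangle^{-1}+y^{-1-\gamma})$. Since $2\theta=1+\gamma$,
$$[F(Z_n)-F(Z_{n-1})]_k\lesssim\big(y^{-1}\langle\tau\rangle^{-1}+y^{-1-\gamma}\big)y^{-1-n\gamma},$$
and \eqref{S} gives the claim for $n+1$.

By Borel's lemma there is $Z_\infty$, supported in $t_0/2\le y\le3T$, with $Z_\infty-Z_n\in\cO(1+(n+1)\gamma)$ for all $n$. It solves \eqref{tr} up to an error which lies in every $\cO(p)$. This error is negligible, because $y\ge T^\nu/2$.

Multiply $Z_\infty$ by a smooth function of $\tau/t_0$ which is $1$ for $\tau\le t_0/4$ and $0$ for $\tau\ge t_0/2$. Extending by zero, we obtain a function $Z^{(0)}$ on $[t_0,T]\times\R^d$, supported in $y\ge t/2$. Since $dx_1=2y^\theta dy$,
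$$\|\partial_t^jZ^{(0)}(t)\|_{H^k}\lesssim t^{(\theta-1)/2},\qquad\|Z^{(0)}(t)\|_{W^{k,\infty}}\lesssim t^{-1}.$$
Hence $\|Z^{(0)}(t_0)\|_{H^k}+\|\cN(Z^{(0)})\|_{L^1_tH^k}\lesssim\varepsilon$.

\emph{Step 3: an approximate solution in the whole space.} Let
$$Z^{(n+1)}=e^{(t-t_0)L}Z^{(0)}(t_0)+\int_{t_0}^te^{(t-t')L}\cN(Z^{(n)})\,dt' .$$
By Step 2, $\|Z^{(1)}\|_{X^k}\lesssim\varepsilon$ for all $k$. For large $T$ we have $\varepsilon(\log T)^5\le\varepsilon^{1/2}$. So Proposition \ref{bil} gives, by induction on $n\ge1$ and for all $k$,
$$\|Z^{(n)}\|_{X^k}\lesssim\varepsilon,\qquad\|Z^{(n+1)}-Z^{(n)}\|_{X^k}\lesssim\varepsilon^{n/2}.$$
The residual of $Z^{(n)}$ is $\cN(Z^{(n-1)})-\cN(Z^{(n)})$. As $\varepsilon$ is a negative power of $T$, statement (i) holds for $Z_b=Z^{(n)}$ with a fixed large $n$. Differentiating the equations in time, we also get
\begin{equation}\label{dt}
|\partial_t^jZ_b|_k\lesssim\varepsilon\qquad\text{for all }j,k .
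\end{equation}

\emph{Step 4: the correction does not reach the focus.} We show by induction on $n$ that all derivatives of $Z^{(n)}-Z^{(0)}$ are negligible in $L^\infty_tL^2_x(\{\tau\le\tau_0\})$, for every fixed $\tau_0$. The difference $Y=Z^{(n+1)}-Z^{(0)}$ vanishes at $t_0$. By Step 2 and the induction hypothesis, all derivatives of $\partial_tY-LY$ are negligible in these regions.

Let $e[Y]=\frac12(|\nabla\phi|^2+|\nabla\varrho|^2+c^2\varrho^2)$. Up to the source terms,
$$\partial_te[Y]=\dv\big((\Delta\varrho-c^2\varrho)\nabla\phi-\Delta\phi\,\nabla\varrho\big).$$
Let $\zeta(\tau)$ be smooth and nonincreasing, equal to $1$ for $\tau\le\tau_0$ and to $0$ for $\tau\ge\tau_0+1$. Then $\partial_t\zeta=-|\zeta'|$ and $|\nabla_x\zeta|\lesssim t_0^{-\theta}|\zeta'|$. Let $e_k$ be the sum of $e$ over all spatial derivatives of $Y$ of order at most $k$, and let $J_k=\iint|\zeta'|e_k\,dx\,dt$. Integration by parts gives
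$$\sup_t\int\zeta e_k\,dx+J_k\lesssim t_0^{-\theta}J_{k+1}+\text{negligible}.$$
Since $J_k\lesssim T$ for every $k$, iteration shows that the left-hand side is negligible. Thus $LY$ and its spatial derivatives are negligible for $\tau\le\tau_0$. Integrating the equation in $t$ at fixed $x$, and differentiating it in $t$, completes the induction.

By Sobolev embedding we conclude that, for $t_0\le t\le T$ and $|\tau|\le2$,
\begin{equation}\label{struct}
\big|\partial_\tau^i(y\partial_y)^j(\nabla')^k\big(Z_b-y^{-1}Z^0\big)\big|\lesssim y^{-3/2}\qquad\text{for all }i,j,k .
\end{equation}

\subsection{$L^2$ estimates}
From now on \eqref{sch} is taken at $Z=Z_b$. By \eqref{dt}, all derivatives of its coefficients are bounded uniformly in $T$. The next lemma is the almost conservation of the wave action.

\begin{lem}\label{action}
For every $J$ there are real-linear operators $G(t)$, uniformly bounded on $L^2$ together with their inverses, such that every solution of \eqref{sch} satisfies
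$$\Big|\frac d{dt}\|Gw\|_{L^2}^2\Big|\lesssim\|w\|_{H^{-J}}^2 .$$
\end{lem}

\begin{proof}
Consider operators $\mathcal Aw=-i(A_1w+A_2\bar w)$, where $A_1,A_2$ are pseudo-differential operators with all time derivatives bounded in the standard classes. We require the Weyl symbol of $A_1$ to be real and that of $A_2$ to be even in $\xi$. These conditions say that $\mathcal A$ is a linear Hamiltonian vector field, so they are preserved by commutators.

Suppose that $\partial_tw=\mathcal Aw+\mathcal Rw$, where $A_1-\cH$ has order $0$, $A_2$ has order $-j$, and $\mathcal R:H^{-J}\to H^J$ is bounded. For $j=0$ this is \eqref{sch}. Let $\mathcal Bw=B\bar w$, where the symbol of $B$ is that of $A_2$ divided by $2a\langle\xi\rangle^2$. Then $\mathcal B$ is Hamiltonian of order $-j-2$, and $e^{\pm\mathcal B}$ are bounded on every Sobolev space. The generator of the equation for $e^{\mathcal B}w$ is
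$$e^{\mathcal B}(\mathcal A+\mathcal R)e^{-\mathcal B}+(\partial_te^{\mathcal B})e^{-\mathcal B}.$$
Expand it in iterated commutators with $\mathcal B$, far enough that the Taylor remainder maps $H^{-J}$ to $H^J$. Modulo such remainders, we obtain $\mathcal A+[\mathcal B,-iA_1]$ plus a Hamiltonian operator of order $-j-2$. Moreover, with $\bar A_1w=\overline{A_1\bar w}$,
$$[\mathcal B,-iA_1]w=i(B\bar A_1+A_1B)\bar w,$$
which equals $iA_2\bar w$ modulo order $-j-1$. So the new equation has the same form with $j+1$ in place of $j$.

After $2J$ steps, the generator is skew-adjoint up to a bounded operator from $H^{-J}$ to $H^J$. We take for $G$ the product of the exponentials.
\end{proof}

We now prove (ii). Let $\mathcal K$ be the best constant in (ii); it is finite for each $T$. On $[t',T]$ let
$$\cT Y=\int_{t'}^te^{(t-t'')L}\cN'(Z_b)Y\,dt'',\qquad Y_0=e^{(t-t')L}f .$$
Proposition \ref{bil} gives $\|\cT\|_{X^{k+m}\to X^k}\lesssim\varepsilon^{1/2}$ for all $k\in\mathbb Z$. Define $M$ by $M^m=\varepsilon^{-1/4}$, and fix $n$ such that $\varepsilon^{n/4}\le T^{-10}$. We split $f$ at frequency $M$.

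Suppose first that $f$ has frequencies $\le M$. Then $\tilde Y=\sum_{j\le n}\cT^jY_0$ satisfies $\|\tilde Y\|_{X^0}\lesssim\|f\|_{L^2}$. It solves \eqref{lin} up to the error $\cN'(Z_b)\cT^nY_0$, whose $L^2$ norm is $\lesssim\varepsilon^{n/4}M^2\|f\|_{L^2}$. By Duhamel's formula,
$$|S(t,t')f|_0\lesssim(1+T^{-1}\mathcal K)\|f\|_{L^2}.$$

Suppose next that $f$ has frequencies $\ge M$. Let $Y=S(\cdot,t')f$ and $\mathcal Y=\sup_t\|Y\|_{L^2}$. The equation gives $\|Y\|_{X^{-2}}\lesssim T\mathcal Y$. Since $Y=\sum_{j<n}\cT^jY_0+\cT^nY$, we obtain for $k=nm+2$
$$\|Y\|_{X^{-k}}\lesssim\sum_{j<n}\varepsilon^{j/2}M^{jm-k}\|f\|_{L^2}+\varepsilon^{n/2}T\mathcal Y\lesssim T^{-9}\mathcal Y .$$
The right-hand side of \eqref{lin} involves only $\varrho$ and $\nabla\phi$. Integrating it in time, we get $\|Y(t)\|_{H^{-k-2}}\lesssim T^{-8}\mathcal Y$. Lemma \ref{action} with $J=k+2$ now gives $\mathcal Y^2\lesssim\|f\|_{L^2}^2+T^{-15}\mathcal Y^2$. Hence $\mathcal Y\lesssim\|f\|_{L^2}$.

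The two cases together give $\mathcal K\lesssim1+T^{-1}\mathcal K$, which proves (ii).

\subsection{Trapping and acceleration}
\emph{Step 1: the accelerated frame.} Set
$$q=\Big(\frac{x_1-\Gamma(t)}{2N},x'\Big),\qquad\hbar=t^{1/2-\theta},\qquad\Xi=\hbar\Big(\frac{D_{q_1}}{2N},D_{q'}\Big).$$
Note that $t^{-1/2}\le\hbar\le T^{-\nu/4}$. We use the unitary substitution
\begin{equation}\label{frame}
W=(2N)^{-1/2}e^{i\Phi}F(t,q),\qquad\Phi=N(x_1-\Gamma)+\int_{t_0}^tN^2\,dt'-\frac{c^2}2t .
\end{equation}
It turns $\hbar D_x$ into $\Theta=t^{1/2}e_1+\Xi$, and $i\partial_t-\cH$ into $i\partial_t-\hbar^{-2}\cE_*$, where
$$\cE_*=|\Xi|^2+2\theta q_1+\Theta\cdot(a-1)\Theta+\hbar\,u\circ\Theta+\hbar^2\Big(b-\frac{c^2}2\Big)-2\theta t^{-1/2}q_1\circ\Xi_1 .$$
Here $\circ$ is the symmetrized product. The term $2\theta q_1$ is the inertial force.

On $|q_1|\le1$ we have $y=t\big(1+(1+\theta)q_1/t\big)^{1/(1+\theta)}$. Hence $\tau=-q_1+O(t^{-1})$ and $y/t=1+O(t^{-1})$. By \eqref{struct},
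$$t(a-1)=a'(1)R(-q_1,q')+O(t^{-1/2}),$$
and $u$, $b-c^2/2$, $\beta-c^2/2$ are $O(t^{-1})$. All these bounds are stable under $\partial_q$ and $t\partial_t$.

Write $\Op(e)=e^w(q,\Xi)$ for the Weyl quantization of $e(q,p)$. We have shown that on $|q_1|\le1$
$$\cE_*=\Op(e_0+t^{-1/2}\tilde e),\qquad e_0(q,p)=|p|^2+V(q).$$
Here $\tilde e$ is a real polynomial in $p$ of degree at most two, whose coefficients are bounded together with their derivatives in $\partial_q$ and $t\partial_t$.

\emph{Step 2: a bounded model.} By \eqref{well} there is $\varsigma\in(0,\frac12)$ such that $|(q,p)|^2\lesssim e_0\le1$ for $|(q,p)|\le2\varsigma$. Let $\chi_0(q,p)$ be a radial nonincreasing cutoff, supported in this ball and equal to $1$ for $|(q,p)|\le\varsigma$. Set
$$e_\sharp=\chi_0e_0+1-\chi_0,\qquad\cE(t)=\Op(e_\sharp+t^{-1/2}\chi_0\tilde e).$$
Then $e_\sharp\ge0$, and there is a constant $e_*>0$ such that $e_\sharp\ge3e_*$ for $|(q,p)|\ge\varsigma/2$.

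Let $S(1)$ be the class of symbols with all derivatives bounded. Since $N\ge1$, an operator $\Op(e)$ with $e\in S(1)$ is a semiclassical operator with parameter $\hbar$ and symbol bounded in $S(1)$. Besides $L^2$ boundedness and composition, we use two facts from \cite[Chapters 7 and 8]{DS}.
\begin{itemize}
\item If $e\ge0$, then $\Op(e)\ge-C\hbar$.
\item Let $e$ be real and $f\in C_c^\infty(\R)$. If $e$ stays at a fixed distance from $\operatorname{supp}f$ on the support of $e'\in S(1)$, then $\|\Op(e')f(\Op(e))\|=O(\hbar^\infty)$.
\end{itemize}

The operator $t\partial_t\cE$ has symbol $-\mathcal Ze_\sharp+O(t^{-1/2})$ in $S(1)$, where
$$\mathcal Z=(2\theta-\tfrac12)p_1\partial_{p_1}+(\theta-\tfrac12)p'\cdot\partial_{p'} .$$
The key point is the sign $\mathcal Ze_\sharp=\chi_0\mathcal Z|p|^2+(e_0-1)\mathcal Z\chi_0\ge0$. We deduce
\begin{equation}\label{mono}
\partial_t\cE\le C\hbar/t,\qquad\|\operatorname{ad}_{\cE}^j\partial_t\cE\|\lesssim\hbar^j/t\quad(j\ge0).
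\end{equation}

\emph{Step 3: the packet stays in the well.} Let $F$ solve $i\partial_tF=\hbar^{-2}\cE F$, where $F(t_0)$ is the $L^2$-normalized multiple of $e^{-|q|^2/2\hbar(t_0)}$. Then $\|F(t)\|_{L^2}=1$. The symbol of $\cE(t_0)$ is $O(\hbar)$ at the origin. Rescaling $q$ by $\hbar^{1/2}$ therefore gives $\|\cE^jF(t_0)\|_{L^2}\lesssim\hbar(t_0)^{j/2}$ for all $j$. So $\mathbf 1_{\cE\ge e_*}F(t_0)$ is negligible.

Fix $B>0$, and let $\ell=B\log T$ and $G=e^{\ell\cE}F$. Then $\|G(t_0)\|_{L^2}\lesssim T^{Be_*}$. Since $e^{\ell\cE}$ commutes with $\cE$,
$$\frac d{dt}\|G\|^2_{L^2}=2\operatorname{Re}\int_0^\ell\big\langle e^{\ell'\cE}(\partial_t\cE)e^{-\ell'\cE}G,G\big\rangle\,d\ell' .$$
Expand the conjugation in $\ell'$ to order $j$. By \eqref{mono}, the remainder has norm $O(\ell^j\hbar^jT^{2B\|\cE\|}/t)$. This is $O(\hbar/t)$ if $j$ is large in terms of $B$ and $\nu$. Using \eqref{mono} for the other terms, we get
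$$\frac d{dt}\|G\|_{L^2}^2\le C\ell^2\,\frac\hbar t\,\|G\|_{L^2}^2 .$$
Since $\ell^2\int_{t_0}^\infty\hbar\,dt/t\to0$, we have $\|G(t)\|_{L^2}\lesssim T^{Be_*}$. Hence $\|\mathbf 1_{\cE\ge2e_*}F(t)\|_{L^2}\lesssim T^{-Be_*}$ for every $B$. By the two facts above, uniformly on $[t_0,T]$,
\begin{equation}\label{micro}
\Op(e')F\ \text{ is negligible whenever $e'\in S(1)$ vanishes for }|(q,p)|\le\varsigma/2 .
\end{equation}

Let $\chi_1\in C_c^\infty(\R^d)$ be equal to $1$ on the ball of radius $\varsigma/2$ and supported in the ball of radius $2\varsigma/3$. Put $\mathcal P=\chi_1(q)\chi_1(\Xi)$. Then
$$(i\partial_t-\hbar^{-2}\cE_*)\mathcal PF=\big(i\partial_t\mathcal P+\hbar^{-2}(\mathcal P\cE-\cE_*\mathcal P)\big)F .$$
The symbols of $\cE$ and $\cE_*$ agree near the support of $\chi_1(q)\chi_1(p)$. So the symbol of the operator on the right vanishes to all orders in $\hbar$ for $|(q,p)|\le\varsigma/2$. By \eqref{micro} the right-hand side is negligible, also after applying any power of $\Xi$. Likewise $F-\mathcal PF$ is negligible.

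Define $W$ by \eqref{frame} with $\mathcal PF$ in place of $F$. It is supported in $|q|\le1$, and
\begin{equation}\label{W}
\|W\|_{L^2}=1+o(1),\qquad\|(D-Ne_1)^\gamma W\|_{L^2}\lesssim(Nt^{-1/2})^{|\gamma|}
\end{equation}
for every multi-index $\gamma$. Moreover $(i\partial_t-\cH)W$ is negligible in every $H^k$.

\emph{Step 4: the term $\beta\bar w$.} Let $\mathcal M=1-N^{-2}\cH$ and
$$W_1=N^{-2}(1+\mathcal M+\mathcal M^2)W .$$
By \eqref{struct} and \eqref{W}, $\|\mathcal M^jW\|_{L^2}\lesssim t^{-j/2}$ and $\|W_1\|_{H^k}\lesssim N^{k-2}$. Note that $N^{-2}\le t^{-3/2}$. Hence, in $L^2$,
$$\cH W_1=W-\mathcal M^3W=W+O(t^{-3/2}),\qquad i\partial_tW_1=\cH W_1+O(t^{-3/2}).$$
On the support of $W$, the velocity $u$ and the derivatives of $u$ and $\beta$ are $O(t^{-1})$. Therefore $\cH(\beta\overline{W_1})=\beta\overline W+O(t^{-3/2})$. For $w=W-\frac12\beta\overline{W_1}$ we obtain
$$i\partial_tw-\cH w-\beta\bar w=\tfrac12\beta\,\overline{i\partial_tW_1}+\tfrac12\cH(\beta\overline{W_1})-\beta\overline W+O(t^{-3/2})=O(t^{-3/2}).$$

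Define $Y_a=(\varrho,\phi)$ from $w$ by \eqref{gauge}. Its residual is $O(t_0^{-1/2})$ in $L^1_tL^2_x$, and $\|Y_a(t)\|_{H^k}\lesssim N(t)^k$. At time $T$ we have $\varrho+i\phi=W+o(1)$ in $L^2$. Since $U(\xi)\to1$ as $|\xi|\to\infty$, the lower bound in (iii) follows from \eqref{W}. This completes the proof of Proposition \ref{main}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
We use the local theory of \cite{BDD} in the following form.

\begin{lem}\label{local}
Let $\sigma>\frac d2+1$. Irrotational data $(\rho_0-1,u_0)\in H^{\sigma+1}\times H^\sigma$ with $\inf\rho_0>0$ generate a unique maximal solution, continuous on $[0,T^*)$ with values in this space. On compact subintervals it depends continuously on the data. It can be continued as long as $\rho$ stays in a compact subset of $(0,\infty)$ and $\int(\|\Delta\rho\|_{L^\infty}+\|\nabla u\|_{L^\infty})\,dt$ stays finite.
\end{lem}

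The potential is recovered by integrating the second equation of \eqref{pot}. Note that $\nabla Z=(\nabla\rho,u)$. By the continuity equation, a bound on $\|\nabla Z\|_{H^\sigma}$ over a finite time interval keeps $\rho$ in a compact subset of $(0,\infty)$. Hence
\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|\nabla Z(t)\|_{H^\sigma}=\infty ,
\end{equation}
and $H^\infty$ data give $H^\infty$ solutions up to $T^*$. We also need to superpose distant solutions.

\begin{lem}\label{glue}
Let $Z^0,\dots,Z^{n-1}$ be $H^\infty$ solutions on $[0,t_1]$, and let $B>0$ satisfy $B^2<\sum_j\|\nabla Z^j(t_1)\|_{H^\sigma}^2$. For large $R$, the solution $Z$ with data $\sum_jZ^j(0,\cdot-jRe_1)$ satisfies $\|\nabla Z(t)\|_{H^\sigma}>B$ for some $t\le t_1$, $t<T^*$.
\end{lem}

\begin{proof}
Suppose this fails along a sequence $R\to\infty$. By \eqref{crit} the solutions exist on $[0,t_1]$, with densities in a fixed compact subset of $(0,\infty)$. The sum $Z^\sharp=\sum_jZ^j(t,\cdot-jRe_1)$ is bounded in every $H^k$. Its residual tends to $0$ in $L^\infty_tL^2_x$, because each trajectory is compact in $H^k$.

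Let $Y=Z-Z^\sharp$. By \eqref{Q}, $\|Q(Y)\|_{L^2}\le C\|Y\|_{L^2}$ with $C$ independent of $R$. The $L^2$ estimate for \eqref{sch} at $Z^\sharp$ and Gronwall's lemma give $Y(t_1)\to0$ in $L^2$. Hence $\langle\nabla Y,\nabla Z^\sharp\rangle_{H^\sigma}\to0$ at time $t_1$, and
$$\liminf\|\nabla Z(t_1)\|_{H^\sigma}^2\ge\lim\|\nabla Z^\sharp(t_1)\|_{H^\sigma}^2>B^2 .$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} outside the spinodal case]
Since $\alpha<\sigma-\frac d2-2$, we can choose $\sigma_0>\frac d2+1$ and $\theta\in(\frac34,1)$ with $\theta(\sigma-\sigma_0)>1+\alpha$. Apply Proposition \ref{main} with $\nu=1/s$ and $A=\sigma_0+3$. Let
$$N=T^\theta,\qquad\eta=\frac{N^{-\sigma_0-1}}{T\log T},\qquad\text{so that}\qquad N^{-\sigma-1}T^\alpha=o(\eta).$$
Let $Z$ be the solution with $Z(t_0)=Z_b(t_0)+\eta Y_a(t_0)$. Then
$$\|Z(t_0)\|_{H^s}\lesssim\varepsilon+\eta t_0^s\lesssim\varepsilon=T^{-\nu(1-\theta)/2}.$$

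Suppose that $\|\nabla Z(t)\|_{H^\sigma}\le T^\alpha$ for all $t\in[t_0,T]$ in the lifespan. By \eqref{crit}, $Z$ exists on $[t_0,T]$. Let $Y=Z-Z_b$. Splitting at frequency $N$, we get
$$\|\nabla Y\|_{H^{\sigma_0}}\lesssim N^{\sigma_0+1}\big(|Y|_0+N^{-\sigma-1}T^\alpha\big).$$
As long as $|Y-\eta Y_a|_0\le\eta$, we therefore have $|Y|_0\lesssim\eta$ and $\|\nabla Y\|_{H^{\sigma_0}}\lesssim(T\log T)^{-1}$.

The function $Y-\eta Y_a$ vanishes at $t_0$. It solves \eqref{lin} at $Z_b$, with a source made of $Q(Y)$ and the residuals of $Z_b$ and $\eta Y_a$. Proposition \ref{main} and \eqref{Q} give
$$|Y-\eta Y_a|_0\lesssim\frac\eta{\log T}+T^{-A}+\eta t_0^{-1/2}=o(\eta).$$
By continuity this holds on all of $[t_0,T]$. Then (iii) implies
$$\frac\eta4\le\big|\mathbf 1_{|D|\ge N/2}Y(T)\big|_0\lesssim N^{-\sigma-1}T^\alpha=o(\eta),$$
which is absurd.

So $\|\nabla Z(t)\|_{H^\sigma}>T^\alpha$ for some $t\in[t_0,T]$ in the lifespan. We shift time by $t_0$ and take $\delta<\nu(1-\theta)/2$. By continuous dependence, the data can be replaced by nearby data in $C_c^\infty$.
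\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} in the spinodal case]
Let $\mathcal G'=g$ and $\mathcal G(1)=0$. Then $\mathcal G=\frac16P''(1)r^3+O(r^4)$ and $3\mathcal G-rg=O(r^4)$. The energy
$$E=\int\tfrac12\rho|u|^2+\tfrac12\kappa|\nabla r|^2+\mathcal G(\rho)\,dx$$
is conserved. By \eqref{pot}, $I=\int r\psi\,dx$ satisfies
\begin{equation}\label{virial}
I'+3E=\int\big(\tfrac52+2r\big)|u|^2+\tfrac12(\kappa-r\kappa')|\nabla r|^2+(3\mathcal G-rg)\,dx .
\end{equation}
Choose $f\in C_c^\infty(\R^3)$ with $\int|\nabla f|^2+\frac16P''(1)f^3\,dx<0$, and take $r_0=\psi_0=\mu^2f(\mu x)$ with $\mu$ small. Then $E<0$, $I(0)\sim\mu$ and $\|Z(0)\|_{H^s}\sim\mu^{1/2}$. Set
$$J(t)=\|r_0\|_{\dot H^{-1}}+\int_0^t\|\rho u\|_{L^2}\,dt' .$$
Then $J(0)\sim\mu^{-1/2}$, $\|r\|_{\dot H^{-1}}\le J$ and $I\le J\|u\|_{L^2}$.

Suppose that $\|\nabla Z\|_{H^\sigma}\le\mu^{9/20}$ up to the time $T=C_0\mu^{-2}$, where $C_0$ is a large constant. Then $\|r\|_{L^\infty}=o(1)$. As long as $J\le\mu^{-4/3}$,
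$$\|r\|_{L^3}^4\lesssim J\|\nabla r\|_{L^2}^3\le\mu^{1/60},\qquad\text{so}\qquad\int r^4\,dx\le\|r\|_{L^3}^2\|r\|_{L^6}^2=o(1)\|\nabla r\|_{L^2}^2 .$$
Thus \eqref{virial} gives $I'\ge(\frac52-o(1))\|u\|_{L^2}^2$. Since $J'=(1+o(1))\|u\|_{L^2}$, we get $I'/I\ge\frac{12}5J'/J$. Writing $j=J/J(0)$, we deduce
$$\|u\|_{L^2}\ge I/J\gtrsim\mu^{3/2}j^{7/5},\qquad j'\gtrsim\mu^2j^{7/5}.$$
If $C_0$ is large, $J$ therefore reaches $\mu^{-4/3}$ before time $T$. At that moment $j\sim\mu^{-5/6}$ and $\|u\|_{L^2}\gtrsim\mu^{1/3}$, a contradiction.

In view of \eqref{crit}, $\|\nabla Z(t_1)\|_{H^\sigma}>\mu^{9/20}$ for some $t_1\le T$ in the lifespan. Apply Lemma \ref{glue} to $n\sim\mu^{-1+8\delta}$ copies of this solution. The new data belong to $C_c^\infty$ and have $H^s$ norm $O(\mu^{4\delta})=O(T^{-2\delta})$. The new solution reaches a size $\gtrsim\mu^{-1/20+4\delta}\sim T^{1/40-2\delta}$ by time $T$. It remains to take $\delta$ small.
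\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $n\in\mathbb N$ and rational $\alpha\in(0,\alpha_*)$, let $\mathcal U_{n,\alpha}\subset\mathcal D^s$ be the set of data such that
$$\|\nabla Z(t)\|_{H^\sigma}>n(1+t)^\alpha\qquad\text{for some }t<T^* .$$
This set is open by Lemma \ref{local}. To see that it is dense, it suffices to approximate data $Z^0(0)\in C_c^\infty$. If their lifespan is finite, they belong to $\mathcal U_{n,\alpha}$ by \eqref{crit}.

Otherwise fix $\alpha'\in(\alpha,\alpha_*)$. Theorem \ref{thm1} gives a solution $Z^1$ and a time $t_1\le T$ with
$$\|\nabla Z^1(t_1)\|_{H^\sigma}>T^{\alpha'}>n(1+T)^\alpha .$$
For large $T$, its data are as small as we like in any prescribed Sobolev norm. By Lemma \ref{glue}, $Z^0(0)+Z^1(0,\cdot-Re_1)\in\mathcal U_{n,\alpha}$ for large $R$. This proves density, also when $s=\infty$. By Baire's theorem, the intersection of the sets $\mathcal U_{n,\alpha}$ is the required dense $G_\delta$.
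\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} C. Audiard, On the time of existence of solutions of the Euler-Korteweg system, arXiv:1906.01385.
\bibitem{AH} C. Audiard, B. Haspot, Global well-posedness of the Euler-Korteweg system for small irrotational data, Comm. Math. Phys. 351 (2017).
\bibitem{BBC} I. Bejenaru, V. Borges, T. Chan, Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D, arXiv:2610.22237.
\bibitem{BH} I. Bejenaru, S. Herr, Convolutions of singular measures and applications to the Zakharov system, J. Funct. Anal. 261 (2011).
\bibitem{BCW} J. Bennett, A. Carbery, J. Wright, A non-linear generalisation of the Loomis-Whitney inequality and applications, Math. Res. Lett. 12 (2005).
\bibitem{BC} S. Benzoni-Gavage, D. Chiron, Long wave asymptotics for the Euler-Korteweg system, Rev. Mat. Iberoam. 34 (2018).
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, On the well-posedness for the Euler-Korteweg model in several space dimensions, Indiana Univ. Math. J. 56 (2007).
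\bibitem{BDS} F. B\'ethuel, R. Danchin, D. Smets, On the linear wave regime of the Gross-Pitaevskii equation, J. Anal. Math. 110 (2010).
\bibitem{CGIS} Y. Cacchi\`o, F. Giuliani, F. Iandoli, R. Scandone, Long time strong Sobolev instability for quasilinear NLS, arXiv:2609.37593.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, Invent. Math. 181 (2010).
\bibitem{DS} M. Dimassi, J. Sj\"ostrand, Spectral Asymptotics in the Semi-Classical Limit, Cambridge University Press, 1999.
\bibitem{GS} F. Giuliani, R. Scandone, Energy cascade and Sobolev norms inflation for the quantum Euler equations on tori, Adv. Math. 479 (2025).
\bibitem{GHN} Z. Guo, Z. Hani, K. Nakanishi, Scattering for the 3D Gross-Pitaevskii equation, Comm. Math. Phys. 359 (2018).
\bibitem{GNT1} S. Gustafson, K. Nakanishi, T.-P. Tsai, Scattering for the Gross-Pitaevskii equation, Math. Res. Lett. 13 (2006).
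\bibitem{GNT2} S. Gustafson, K. Nakanishi, T.-P. Tsai, Scattering theory for the Gross-Pitaevskii equation in three dimensions, Commun. Contemp. Math. 11 (2009).
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009); erratum, 27 (2010).
\bibitem{Ha} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, Arch. Ration. Mech. Anal. 211 (2014).
\bibitem{IT} M. Ifrim, D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970.
\bibitem{KTY} H. Kurabe, R. Takada, T. Yoshizawa, Lower bounds for the lifespan of solutions to the Euler-Korteweg equations, arXiv:2609.21244.
\bibitem{Le} H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, Trans. Amer. Math. Soc. 192 (1974).
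\bibitem{MM} A. Maspero, F. Murgante, One dimensional energy cascades in a fractional quasilinear NLS, preprint (2024).
\bibitem{Mc} E. M. McMillan, The synchrotron: a proposed high energy particle accelerator, Phys. Rev. 68 (1945).
\bibitem{So} Z. Song, Global existence of Euler-Korteweg equations with the non-monotone pressure, arXiv:2307.06511.
\bibitem{Ve} V. I. Veksler, A new method of accelerating relativistic particles, Dokl. Akad. Nauk SSSR 43 (1944).
\end{thebibliography}

\end{document}
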